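\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tS}{\tilde S}

\begin{document}

\title{First passage percolation on regular graphs with general weights:\\ a sharp criterion for mean-field behaviour}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}
We study first passage percolation on deterministic regular graphs with $n$ vertices and few short cycles. The degree may be bounded or growing, edges may be deleted at random, and the remaining edges carry i.i.d.\ non-negative weights with a general distribution. We ask when the hopcounts and total weights of the light paths between two typical vertices converge to the mean-field Cox process known from random graphs, and we find a sharp threshold. The weights enter through one number $\gamma$, and the graphs through one number $\gamma_*$, which is defined by the mixing and the entropy of the non-backtracking random walk. The Cox limit holds if $\gamma>\gamma_*$. If $\gamma<\gamma_*$, even the limit law of the minimal total weight fails. It follows that Ramanujan graphs of girth much larger than $\log\log n$ are mean-field for all admissible weight distributions. For graphs of fixed degree and logarithmic girth, mean-field behaviour for all weight distributions is equivalent to cutoff of the simple random walk at the earliest possible time. For the complete graph we recover the theorem of Daly, Schulte and Shneer on Erd\H{o}s--R\'enyi graphs. The proofs combine the planting of a light path with Stein's method and Harris' inequality.

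\section{Introduction, notation and main results}

Give the edges of a large graph i.i.d.\ weights and pick two vertices at random. First passage percolation, which goes back to Hammersley and Welsh \cite{hw65}, concerns the lightest path between them: its total weight, and its number of edges, called the hopcount. On many graphs with $n$ vertices the answers have the same form. The total weight is a multiple of $\log n$ with randomly shifted Gumbel fluctuations, and the hopcount obeys a central limit theorem with mean and variance of order $\log n$. This \emph{mean-field behaviour} is known for the complete graph \cite{bh12,j99}, the Erd\H{o}s--R\'enyi graph \cite{bhh11}, inhomogeneous random graphs \cite{kk15} and the configuration model \cite{bhh17}. Daly, Schulte and Shneer \cite{dss} proved it on the Erd\H{o}s--R\'enyi graph without any smoothness assumption on the weights, in the strong form of a Cox limit for all light paths.

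In these works the graph is complete or is itself random, so that each step of an exploration leads to a freshly sampled vertex. They do not tell us which property of a graph causes the universal behaviour, or whether a given sparse graph has it. We answer these questions for regular graphs with few short cycles. We first describe the model and then state the results (Theorems \ref{thm:main} and \ref{thm:gamma} and two corollaries). The proofs are in Section \ref{sec:proof}.

Let $G_n$ be a simple $d$-regular graph on $n$ vertices, where $n\to\infty$ through some set of integers and $d=d_n\to d_\infty\in\{3,4,\ldots\}\cup\{\infty\}$. Throughout we write
$$
q=d-1\qquad\text{and}\qquad L=\log n .
$$
Fix a real number $\lambda$ with $1<\lambda\le d_\infty-1$, and a non-negative, non-constant random variable $X$ with distribution $F$ such that
\begin{equation}\label{eq:zero}
\lambda\PP(X=0)<1 .
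\end{equation}
The edges receive independent weights $\omega=(\omega_e)$. With probability $\lambda/q$ the weight $\omega_e$ is drawn from $F$, and otherwise $\omega_e=\infty$, meaning that $e$ is deleted. The choice $\lambda=d-1$ gives ordinary first passage percolation on $G_n$. Taking $G_n$ complete gives the weighted Erd\H{o}s--R\'enyi graph.

Let $o_1,o_2$ be independent uniform vertices, independent of $\omega$. Paths are always self-avoiding. A path $p$ has hopcount $H(p)$ and total weight $T(p)$, and $\mathcal P$ is the set of paths of finite weight from $o_1$ to $o_2$ with at least one edge. We denote by $T_{\min}$ the least weight in $\mathcal P$ and by $H_{\min}$ the least hopcount of a path attaining it. Both are infinite if $\mathcal P$ is empty.

We use the constants of \cite{bhh17,dss}. Let $\alpha>0$ solve $\lambda\E[e^{-\alpha X}]=1$, let $\tilde X$ have distribution $d\tilde F(x)=\lambda e^{-\alpha x}dF(x)$, with mean $\bar\nu$ and variance $\bar\sigma^2$, and put
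$$
\gamma=\frac1{\alpha\bar\nu},\qquad \beta=\frac{\bar\sigma^2}{\alpha\bar\nu^3},\qquad h_n(\ell)=\frac{\ell-\gamma L}{\sqrt{\beta L}} .
$$
The relative entropy of $\tilde F$ with respect to $F$ is positive and equals $\log\lambda-\alpha\bar\nu$. Hence
\begin{equation}\label{eq:gammalow}
\gamma>1/\log\lambda .
\end{equation}
If $X$ is non-arithmetic, let $\varrho_n=\alpha^{-1}\log(nq/d)$, $\vartheta=0$ and $K(du)=\bar\nu^{-1}e^{\alpha u}du$. If $X$ is arithmetic with span $M$, take $\varrho_n\in M\Z$ such that $\varrho_n-\alpha^{-1}\log(nq/d)$ has a finite limit $\vartheta$, which is possible after passing to a subsequence, and let $K=\bar\nu^{-1}M\sum_{j\in\Z}e^{\alpha jM}\delta_{jM}$. With $\PP_N$ the standard Gaussian distribution and $\Phi$ its distribution function, define
$$
\Psi_n=\sum_{p\in\mathcal P}\delta_{(h_n(H(p)),\,T(p)-\varrho_n)},\qquad \Lambda=e^{\alpha\vartheta}\,\PP_N\otimes K,\qquad \Lambda_u=\Lambda(\R\times(-\infty,u]).
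$$

The limit involves a branching process. Its root has $\operatorname{Bin}(d_\infty,\lambda/(d_\infty-1))$ children and every other individual has $\operatorname{Bin}(d_\infty-1,\lambda/(d_\infty-1))$ children. Both laws are read as $\operatorname{Poisson}(\lambda)$ if $d_\infty=\infty$. The edges carry independent copies of $X$, and $S(x)$ is the weight of the path from the root to $x$. Then
\begin{equation}\label{eq:W}
W^{(r)}=(1-1/d_\infty)\sum_{x\text{ in generation }r}e^{-\alpha S(x)},\qquad r\ge1,
\end{equation}
is a martingale with mean one. Its $r$-th increment has variance $O((\lambda\E[e^{-2\alpha X}])^r)$, uniformly in $d_\infty$, so it converges in mean square to a random variable $W$ with $\E[W]=1$. Let $W_1,W_2$ be independent copies of $W$. We write $\operatorname{Poisson}(W_1W_2\Lambda)$ for the Cox process directed by $W_1W_2\Lambda$, and
$$
F_*(u)=1-\E\big[\exp(-W_1W_2\Lambda_u)\big].
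$$

We turn to the graphs. We assume that there are integers $R_n\ge0$ such that all but $o(n/L)$ vertices are \emph{tree-like}, meaning that their ball of radius $R_n$ induces a tree, and such that
\begin{equation}\label{eq:tree}
\frac{(R_n+1)\log d}{\log\log n}\to\infty .
\end{equation}
For fixed $d$ this holds if the girth is much larger than $\log\log n$. If $d$ grows faster than every power of $\log n$, it holds for all graphs, with $R_n=0$. Some such assumption is needed: if $d$ is fixed and every vertex lies on a triangle, there are exponentially fewer paths than on the tree, and already the constant $1/\alpha$ is wrong. In a few places we use the stronger assumption
\begin{equation}\label{eq:treestrong}
\liminf_{n\to\infty}\frac{(R_n+1)\log d}{\log n}>0,
\end{equation}
which covers logarithmic girth and polynomial degree.

Let $(Y_i)_{i\ge0}$ be the stationary non-backtracking random walk on $G_n$. Thus $Y_0$ is uniform, $Y_1$ is a uniform neighbour of $Y_0$, and $Y_{i+1}$ is a uniform neighbour of $Y_i$ other than $Y_{i-1}$. The matrices $A_k(x,y)=\PP(Y_k=y\mid Y_0=x)$ are symmetric and stochastic, and $A_1$ is the transition matrix of the simple random walk. On bipartite graphs there is a parity obstruction, which we exclude:
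\begin{equation}\label{eq:parity}
\begin{gathered}
\text{if $X$ is arithmetic and $X/M$ is almost surely odd,}\\
\text{then the smallest eigenvalue of $A_1$ is bounded away from $-1$.}
\end{gathered}
\end{equation}
For a matrix $B$ indexed by a finite set $V$, let $\|B\|=|V|^{-1}\sum_{x,y}|B(x,y)|$, and let $J$ be the matrix with all entries $1/|V|$. For $c>0$ consider the following mixing and entropy conditions, where `whp' means with probability tending to one.
\begin{itemize}
\item[$(\mathrm M_c)$] $\|\frac12(A_k+A_{k+1})-J\|\to0$ for $k=\lceil cL\rceil$.
\item[$(\mathrm E_c)$] For every $t>0$, whp $A_{j-i}(Y_i,Y_j)\le L^3\max\{e^{-(j-i)/c},1/n\}$ for all $0\le i<j\le tL$.
\end{itemize}
The first says that the walk from a typical vertex has mixed after $c\log n$ steps. The second says that it gains entropy at rate at least $1/c$ until it has mixed. With $\inf\emptyset=\infty$, we define
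$$
\tau=\inf\{c:(\mathrm M_c)\text{ holds}\},\qquad \gamma_*=\inf\{c:(\mathrm M_c)\text{ and }(\mathrm E_c)\text{ hold}\}.
$$
These numbers depend only on the graphs. We can now state the main result.

\begin{theo}\label{thm:main}
Assume \eqref{eq:zero}, \eqref{eq:tree} and \eqref{eq:parity}.
\begin{itemize}
\item[a)] If $\gamma>\gamma_*$, then $\Psi_n\overset{d}{\longrightarrow}\operatorname{Poisson}(W_1W_2\Lambda)$ in the vague topology, and
\begin{equation}\label{eq:law}
\lim_{n\to\infty}\PP(T_{\min}\le\varrho_n+u)=F_*(u)\qquad\text{for all }u\in\R .
\end{equation}
If in addition $X$ is non-arithmetic, then for all $z,u\in\R$,
$$
\lim_{n\to\infty}\PP\Big(\frac{H_{\min}-\gamma\log n}{\sqrt{\beta\log n}}\le z,\ T_{\min}\le\varrho_n+u\Big)=\Phi(z)F_*(u).
$$
\item[b)] Whatever the value of $\gamma$, we have $\limsup_n\PP(T_{\min}\le\varrho_n+u)\le F_*(u)$ for all $u\in\R$. If $\gamma<\gamma_*$, then $\liminf_n\PP(T_{\min}\le\varrho_n+u)<F_*(u)$ for some $u\in\R$.
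\end{itemize}
\end{theo}

So the mean-field law is the fastest possible one, and away from the boundary case $\gamma=\gamma_*$ the pair $(\lambda,F)$ matters only through $\gamma$. The reason for the threshold is as follows. A typical light path has about $\gamma\log n$ edges, and must forget its starting point within that many steps. A stretch of $k$ of its edges weighs about $\bar\nu k$, and in that time the branching process produces $e^{\alpha\bar\nu k}=e^{k/\gamma}$ competitors. The entropy condition says that the graph has room for them.

Our second result estimates $\gamma_*$. Remove from the spectrum of $A_1$ one copy of $1$ and, if $G_n$ is bipartite, one copy of $-1$. Let $\xi_n$ be the largest modulus of a remaining eigenvalue. Let $\theta_n$ be the largest modulus of a root of $qz^2-d\xi_nz+1$, and put $\theta=\limsup_n\theta_n$.

\begin{theo}\label{thm:gamma}
\begin{itemize}
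\item[a)] If $\theta<1$, then $\gamma_*\le 1/(2\log(1/\theta))$.
\item[b)] If \eqref{eq:treestrong} holds, then $\tau\le\gamma_*\le2\tau$.
\item[c)] If \eqref{eq:treestrong} holds, $d$ is fixed and $\tau\le1/\log(d-1)$, then $\gamma_*=\tau=1/\log(d-1)$.
\end{itemize}
\end{theo}

Recall that $G_n$ is Ramanujan if $\xi_n\le2\sqrt{d-1}/d$.

\begin{coro}\label{cor:ram}
Assume \eqref{eq:tree} and $\xi_n\le2\sqrt{d-1}/d+o(1)$. Then the conclusions of Theorem \ref{thm:main}~a) hold for all $\lambda$ and $F$ satisfying \eqref{eq:zero} and \eqref{eq:parity}.
\end{coro}

\begin{coro}\label{cor:cutoff}
Let $d$ be fixed and assume \eqref{eq:treestrong}. The following are equivalent.
\begin{itemize}
\item[(i)] For every $\varepsilon>0$, $\|e^{t(A_1-I)}-J\|\to0$ at $t=(1+\varepsilon)\frac{d}{d-2}\log_{d-1}n$.
\item[(ii)] The conclusions of Theorem \ref{thm:main}~a) hold for all $\lambda$ and all non-arithmetic $F$ satisfying \eqref{eq:zero}.
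\item[(iii)] For every $\varepsilon>0$, \eqref{eq:law} holds for $\lambda=d-1$ and $F$ uniform on $[1,1+\varepsilon]$.
\end{itemize}
\end{coro}

No $d$-regular graph mixes before time $(1-o(1))\frac d{d-2}\log_{d-1}n$; see \cite{lp16}. Thus (i) says that the continuous-time simple random walk from a typical vertex has cutoff at the earliest possible time.

Corollary \ref{cor:ram} applies to the explicit graphs of Lubotzky, Phillips and Sarnak \cite{lps88}. By Friedman's theorem \cite{f08} it applies to typical realisations of random regular graphs of fixed degree, for which it removes the smoothness assumption on the weights in \cite{bhh17}. It also applies to all graphs with $\xi_n\to0$ whose degree grows faster than every power of $\log n$. For the complete graph it gives \cite[Theorem 1.1]{dss}, since the edge probabilities $\lambda/(n-2)$ and $\lambda/n$ yield random graphs at total variation distance $o(1)$.

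Expansion alone is not enough, and both sides of the threshold can occur on the same graphs. Take $3$-regular Ramanujan graphs on $\sqrt n$ vertices, replace each vertex by $\sqrt n$ copies, and replace each edge by a complete bipartite graph. This adds only zero eigenvalues to $A_1$, so $\gamma_*<\infty$. At most $3^k\sqrt n$ vertices can be reached in exactly $k\ge1$ steps, so $\gamma_*\ge\tau>0$. For $F$ uniform on $[1,2]$ we have $1/\log\lambda<\gamma\le2/\log\lambda$. The mean-field law therefore holds for $\lambda$ close to $1$ and fails for large $\lambda$.

Let us comment on related work and on the ideas that we borrow. The giant component of percolation on deterministic expanders is well understood \cite{abs04,fkm04,kls20}. We are not aware of an earlier mean-field limit law for first passage percolation on deterministic graphs of bounded degree. Dey and Kim have recently studied first passage percolation on spread-out cycles \cite{dk1} and mean-field fluctuations for symmetric kernels \cite{dk2}. Conditions on the non-backtracking walk were used to prove mean-field behaviour of critical percolation by Nachmias \cite{n09} and by van der Hofstad and Nachmias \cite{hn17}. Lubetzky and Peres \cite{lp16} proved cutoff and found the first order of graph distances on Ramanujan graphs, and we use their decomposition of the non-backtracking operator. On the hypercube and on Cartesian powers, Martinsson \cite{m16,m18}, building on \cite{fp93}, decided when a branching lower bound for the passage time is sharp to first order. His idea of examining the competitors along one ancestral line underlies Lemma \ref{lem:overlap}. Stein's method was applied to distances in random networks in \cite{br01}, and Lemma \ref{lem:renewal} adapts the renewal estimate of \cite{dss}.

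The method of moments of \cite{dss} is not available here, because $(\mathrm M_c)$ and $(\mathrm E_c)$ are statements in probability and do not bound higher moments of path counts. All our estimates on $G_n$ are first moment estimates. We show that a planted light path is unlikely to share its middle part with another light path, and Harris' inequality makes this sufficient for a Poisson approximation.

We do not treat the case $\gamma=\gamma_*$, and we do not identify the law of $T_{\min}$ for $\gamma<\gamma_*$. We also do not know whether $\gamma_*=\tau$ always holds under \eqref{eq:treestrong}, or what the right criterion is for irregular graphs.

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:gamma}}\label{sec:proof}

We begin with an outline. Weighted by its probability, a light path looks like a non-backtracking walk carrying independent weights with distribution $\tilde F$. Sections \ref{sec:renewal} and \ref{sec:walk} treat these two ingredients. In Section \ref{sec:plant} we plant such a path and show that, for $\gamma>\gamma_*$, other light paths meet it only near its ends. In Section \ref{sec:cond} we condition on the neighbourhoods of $o_1$ and $o_2$, compare the number of light paths with a Poisson variable, and compute its conditional mean. Theorem \ref{thm:main} is proved in Section \ref{sec:main} and the other results in Section \ref{sec:rest}.

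Constants $C$ may change from line to line. They never depend on $n$, or on the parameters $r$ and $v$ introduced below. A \emph{window} is an interval $[i,j]$ of integers with $0\le i<j$. Its length is $j-i$, and we abbreviate $A[i,j]=A_{j-i}(Y_i,Y_j)$.

\subsection{Renewal estimates}\label{sec:renewal}

Let $S_m$ and $\tS_m$ be the partial sums of i.i.d.\ copies $X_i$ of $X$ and $\tilde X_i$ of $\tilde X$. For $f\ge0$,
\begin{equation}\label{eq:tilt}
\lambda^m\E[f(X_1,\ldots,X_m)]=\E\big[e^{\alpha\tS_m}f(\tilde X_1,\ldots,\tilde X_m)\big].
\end{equation}
Put $b=1$ if $X$ is arithmetic and $X/M$ is almost surely odd, and $b=2$ otherwise. Then $\tS_b$ is non-arithmetic if $X$ is, and has span $M$ if $X$ has.

Let $\kappa_n=de^{\alpha\varrho_n}/(qn)$, so that $\kappa_n\to e^{\alpha\vartheta}$. Let $\mathcal U$ consist of the finite unions of sets $\R^2\cap((z,z']\times(u,u'])$ with $z,z',u\in[-\infty,\infty]$ and $u'\in\R$. For a given $U\in\mathcal U$ define
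$$
a_m(i,s)=\kappa_n\,\E\Big[e^{\alpha(s+\tS_m-\varrho_n)}\one\big\{(h_n(i+m),\,s+\tS_m-\varrho_n)\in U\big\}\Big].
$$

\begin{lemma}\label{lem:renewal}
\begin{itemize}
\item[a)] For all $t\in\R$, $\sum_{m\ge0}\lambda^m\PP(S_m\le t)=\sum_{m\ge0}\E[e^{\alpha\tS_m}\one\{\tS_m\le t\}]\le Ce^{\alpha t}$. In particular, $\sum_ma_m(i,s)\le C$ uniformly in $i$ and $s$.
\item[b)] Fix $i\ge0$ and $s\ge0$, with $s\in M\Z$ in the arithmetic case. The sum of $a_m(i,s)$ over the $m\ge1$ in a given residue class modulo $b$ tends to $\Lambda(U)/b$. The sum over the $m$ with $|m-\gamma L|>L^{3/5}$ tends to zero.
\item[c)] For every $\eta>0$ there is $C_\eta$ such that, with probability at least $1-L^{-2}$,
\begin{equation}\label{eq:regular}
|\tS_j-\tS_i-\bar\nu(j-i)|\le\eta(j-i)+C_\eta\log L\quad\text{for all windows }[i,j]\subseteq[0,2\gamma L].
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
For $j\in\{1,b\}$ let $V_j(t)=\sum_{m\ge0}\E[e^{\alpha(\tS_{jm}-t)}\one\{\tS_{jm}\le t\}]$, which vanishes for $t<0$. By the key renewal theorem $V_j$ is bounded, and $V_j(t)\to K((-\infty,0])/j$ as $t\to\infty$, along $M\Z$ in the arithmetic case. This gives a).

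By additivity, it suffices to prove the first claim in b) for $U=(z,\infty)\times(-\infty,u]$, with $u\in M\Z$ in the arithmetic case. Let $k$ be the least $m\ge1$ in the residue class with $h_n(i+m)>z$. Conditioning on $\tS_k$, we see that the sum equals $\kappa_ne^{\alpha u}\E[V_b(\varrho_n+u-s-\tS_k)]$. Since $\bar\nu\sqrt\beta=\bar\sigma\sqrt\gamma$, the central limit theorem shows that for finite $z$ the variable $(\varrho_n-\tS_k)/(\bar\sigma\sqrt{\gamma L})$ is asymptotically normal with mean $-z$ and variance $1$. So the sum tends to $\Phi(-z)\Lambda_u/b$. For $z=-\infty$ the index $k$ is bounded and the same limit holds. The second claim follows by applying the first to $(\R\setminus(-z,z])\times(-\infty,u]$ and letting $z\to\infty$.

Since $\tilde X$ has exponential moments, there is $t>0$ with $\E[e^{\pm t(\tilde X-\bar\nu)}]\le e^{t\eta}$. A given window then violates \eqref{eq:regular} with probability at most $2L^{-tC_\eta}$, which proves c).
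\end{proof}

\subsection{The non-backtracking random walk}\label{sec:walk}

Put $\zeta_n=2q^{-\max\{R_n,1\}}\le2d^{-(R_n+1)/4}$. Under \eqref{eq:tree}, $\zeta_n$ decays faster than every power of $L$. Under \eqref{eq:treestrong}, it is at most a negative power of $n$.

\begin{lemma}\label{lem:walk}
\begin{itemize}
\item[a)] Let $x$ be tree-like. Then $A_k(x,y)\le\max\{q^{-k},\zeta_n\}$ for all $k$ and $y$. Two independent non-backtracking walks from $x$, of any given lengths, are different but have the same endpoint with probability at most $\zeta_n$.
\item[b)] If $[i',j']\subseteq[i,j]$ and $t,t'>0$, then for all $x,y$,
$$
\PP(A[i',j']\le t,\ Y_j=y\mid Y_i=x)\le\tfrac94t\qquad\text{and}\qquad \PP(A[i',j']\le t,\ A[i,j]>t')\le\tfrac94\,t/t'.
$$
\item[c)] Let $c_1>\tau$ and $t>0$. There is an event $\mathcal G$, depending only on $Y$ and holding whp, such that $\PP(\mathcal G,\,Y_i=x,\,Y_j=y)\le7/n^2$ for all $x,y$ and all windows $[i,j]\subseteq[0,tL]$ longer than $c_1L$.
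\end{itemize}
\end{lemma}

\begin{proof}
The law of a non-backtracking walk of length $k+k'$ is at most $d/q\le3/2$ times the law of the concatenation of two independent ones, of lengths $k$ and $k'$.

Let $R=\max\{R_n,1\}$. Different non-backtracking walks of length at most $R$ from a tree-like $x$ have different endpoints. Hence $A_k(x,y)\le q^{-k}$ for $k\le R$, and $A_k(x,y)\le\frac32\max_zA_R(x,z)\le\zeta_n$ for $k\ge R$. The second claim in a) is trivial if both lengths are at most $R$, and otherwise follows by conditioning on the shorter walk.

The first probability in b) is at most $\frac94\sum_{z,w}A_{i'-i}(x,z)\,t\,A_{j-j'}(w,y)=\frac94t$. The second bound follows because at most $1/t'$ vertices $y$ satisfy $A_{j-i}(x,y)>t'$.

For c), choose $c<c_1$ satisfying $(\mathrm M_c)$ and let $k=\lceil cL\rceil$. Then
\begin{equation}\label{eq:3n}
\PP(A[0,k]>3/n)\le6\|\tfrac12(A_k+A_{k+1})-J\|\to0 .
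\end{equation}
Let $\mathcal G$ be the event that $A[i',i'+k]\le3/n$ for the boundedly many multiples $i'\le tL$ of $\lfloor(c_1-c)L/2\rfloor$. Every window as in c) contains one of these windows $[i',i'+k]$, so b) applies.
\end{proof}

The hopcount of a light path is random, and so we will meet different mixtures of the matrices $A_\ell$. We need to know that all of them mix at the same time. For this we pass to the $nd$ directed edges. A directed edge $e$ has tail $e^-$, head $e^+$ and reversal $\bar e$. Let $P$ be the doubly stochastic matrix with $P(e,f)=q^{-1}\one\{f^-=e^+,f\ne\bar e\}$. Let $\mathsf R$ be the permutation matrix of the reversal, and let $\Pi^+$ and $\Pi^-=\mathsf R\Pi^+\mathsf R$ be the orthogonal projections that average over the edges with a common head and a common tail, respectively. Then
\begin{equation}\label{eq:P}
P=\big(\Pi^+-q^{-1}(I-\Pi^+)\big)\mathsf R,\qquad P^{\mathsf T}=\mathsf RP\mathsf R,\qquad (\Pi^+P^{\ell+1}\Pi^-)(e,f)=d^{-1}A_\ell(e^+,f^-).
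\end{equation}
Also $P\le\frac32\Pi^+P=\frac32P\Pi^-$ entrywise, so that $P^{\ell+1}\le\frac94\Pi^+P^{\ell+1}\Pi^-$ for $\ell\ge1$. We write $\|\cdot\|_\op$ and $\|\cdot\|_\HS$ for the operator and Hilbert--Schmidt norms. Note that $\|B\|\le\|B\|_\HS$, and that $\|B\|$ does not increase when $B$ is multiplied by a doubly stochastic matrix.

The next two lemmas hold with $b=2$ for all graphs, and with $b=1$ if the smallest eigenvalue of $A_1$ is bounded away from $-1$. By \eqref{eq:parity}, they therefore hold with the $b$ of Section \ref{sec:renewal}.

\begin{lemma}\label{lem:operator}
\begin{itemize}
\item[a)] If $\varphi$ is an eigenvector of $A_1$ whose eigenvalue has modulus at most $\xi_n<1$, then $\|A_k\varphi\|_2\le(k+2)\theta_n^k\|\varphi\|_2$.
\item[b)] For $k\ge1$, $\|P^k(I-P^b)\|_\op\le C/k$ and $\|(I-\Pi^-)P^k\|_\op=\|P^k(I-\Pi^+)\|_\op\le C/\sqrt k$.
\end{itemize}
\end{lemma}

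\begin{proof}
We use the decomposition of \cite{lp16}. For $\varphi$ in an orthonormal eigenbasis of $A_1$, with eigenvalue $\xi$, put $\varphi^\pm(e)=\varphi(e^\pm)$. The spaces $\operatorname{span}\{\varphi^+,\varphi^-\}$ are mutually orthogonal, and
$$
P\varphi^-=\varphi^+,\qquad P\varphi^+=(d\xi\varphi^+-\varphi^-)/q .
$$
On their common orthogonal complement $P=-\mathsf R/q$. If $\xi=\pm1$, the space is a line on which $P=\xi$. Otherwise $P$ is unitarily equivalent on it to a triangular $2\times2$ matrix. The diagonal entries are the roots $z_1,z_2$ of $qz^2-d\xi z+1$, with $|z_2|\le|z_1|\le1$, and the off-diagonal entry has modulus at most $\|P\|_\op=1$. For a polynomial $g$, the matrix $g(P)$ then has diagonal entries $g(z_1),g(z_2)$, and its off-diagonal entry is bounded by the modulus of the divided difference of $g$ at $z_1,z_2$.

The modulus $|z_1|$ is non-decreasing in $|\xi|$. Taking $g(z)=z^{k+1}$ and using \eqref{eq:P} gives a).

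Now take $g(z)=z^k(1-z^b)$. If $|z_1|\le0.9$, all entries of $g(P)$ are $O(k\,0.9^k)$. Otherwise the roots are real and $|z_2|=1/(q|z_1|)\le5/9$, so all entries are $O(|g(z_1)|+(5/9)^k)$. For $b=2$ we have $|g|\le C/k$ on $[-1,1]$. For $b=1$ the same bound holds at $z_1$, which is bounded away from $-1$ because $(1+z_1)(1+z_2)=(1+\xi)d/q$. This proves the first bound in b).

By \eqref{eq:P}, $\|f\|_2^2-\|Pf\|_2^2=(1-q^{-2})\|(I-\Pi^-)f\|_2^2$. Hence, for a unit vector $f$,
$$
\tfrac34\|(I-\Pi^-)P^kf\|_2^2\le\|P^kf\|_2^2-\|P^{k+b}f\|_2^2\le C/k .
$$
The equality of the two norms in b) follows by transposing and conjugating with $\mathsf R$.
\end{proof}

We say that probability distributions $w=w^{(n)}$ on the non-negative integers are \emph{concentrated at $c$} if the mass of $\{\ell:|\ell-cL|\le L^{3/5}\}$ tends to one. They are \emph{balanced} if the mass of each residue class modulo $b$ tends to $1/b$.

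\begin{lemma}\label{lem:mix}
Let $0<c_0<c$. Suppose that $w$ is concentrated at $c_0$ and $\|\sum_\ell w_\ell A_\ell-J\|\to0$. If $w'$ is balanced and concentrated at $c$, then
$$
\Big\|\sum_\ell w'_\ell P^{\ell+1}-J\Big\|\to0\qquad\text{and}\qquad\Big\|\sum_\ell w'_\ell A_\ell-J\Big\|\to0 .
$$
In particular, $\tau\le c_0$, and $(\mathrm M_c)$ holds for every $c>\tau$.
\end{lemma}

\begin{proof}
We may assume that $w$ is supported on $\{\ell:|\ell-c_0L|\le L^{3/5}\}$. Let $\bar P=\sum_\ell w_\ell P^{\ell+1}$. By \eqref{eq:P}, $\|\Pi^+\bar P\Pi^--J\|\to0$. Let $\mathcal B$ be the set of pairs $(e,f)$ at which $\Pi^+\bar P\Pi^-$ exceeds $2/(nd)$. Multiplying entrywise by indicators and using $\bar P\le\frac94\Pi^+\bar P\Pi^-$, we get
$$
\|\bar P\one_{\mathcal B}\|\to0,\qquad \bar P\one_{\mathcal B^c}\le\frac{5}{nd},\qquad\|\bar P\one_{\mathcal B^c}\|_\HS\le5 .
$$
With $j=\lfloor(c-c_0)L/2\rfloor$, Lemma \ref{lem:operator} b) gives
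$$
\|P^j\bar PP^j-P^j\Pi^+\bar P\Pi^-P^j\|\le2\|\bar P\one_{\mathcal B}\|+C/\sqrt j\to0 .
$$
So $\|\bar PP^{2j}-J\|\to0$, and multiplying by $\frac12(I+P)$ we obtain
\begin{equation}\label{eq:smoothed}
\Big\|\sum_\ell\frac{w_\ell}2\big(P^{\ell+2j+1}+P^{\ell+2j+2}\big)-J\Big\|\to0 .
\end{equation}

The indices with $w_\ell<L^{-2/3}$ have total mass $o(1)$. Hence there is $\ell_0$ with $w_{\ell_0}\ge L^{-2/3}$ and $\|P^{\ell_0+1}\one_{\mathcal B}\|\to0$. The entries of $P^{\ell_0+1}\one_{\mathcal B^c}$ are at most $5L^{2/3}/(nd)$ and sum to at most $nd$, so its Hilbert--Schmidt norm is at most $3L^{1/3}$. Let $k$ and $k'$ be congruent modulo $b$ and within $2L^{3/5}$ of $cL$. Factoring out $P^{\ell_0+1}$ and telescoping, we get from Lemma \ref{lem:operator} b) that
$$
\|P^k-P^{k'}\|\le2\|P^{\ell_0+1}\one_{\mathcal B}\|+3L^{1/3}\cdot CL^{3/5}/L\to0,
$$
uniformly in $k$ and $k'$. Thus all balanced mixtures of these powers of $P$ agree up to $o(1)$, and by \eqref{eq:smoothed} they agree with $J$. The statement for $A_\ell$ follows from \eqref{eq:P}. For the last sentence, note that the uniform distribution on $\{\lceil cL\rceil,\lceil cL\rceil+1\}$ is balanced and concentrated at $c$.
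\end{proof}

The following lemma reduces the entropy condition to short windows.

\begin{lemma}\label{lem:extend}
Let $c_0>0$ and $\tau\le c_0$. Suppose that, whenever $0<s<c_0<c$, whp $A[i,j]\le e^{-(j-i)/c}$ for all windows $[i,j]\subseteq[0,sL]$. Then $\gamma_*\le c_0$.
\end{lemma}

\begin{proof}
Fix $c>c_0$ and $t>0$. We verify $(\mathrm E_c)$. Choose $s<c_0<c_1<c$ with $s/c_1>c_1/c$. Apply the hypothesis to boundedly many shifts of $[0,(s+c_0)L/2]$. This shows that whp $A[i,j]\le e^{-(j-i)/c_1}$ for all windows in $[0,tL]$ of length at most $\lceil sL\rceil$. We work on this event, intersected with the event $\mathcal G$ of Lemma \ref{lem:walk} c).

A window with $sL<j-i\le c_1L$ contains one of length $\lceil sL\rceil$, on which $A[\cdot,\cdot]\le n^{-s/c_1}\le e^{-(j-i)/c}$. By Lemma \ref{lem:walk} b), it violates the bound in $(\mathrm E_c)$ with probability $O(L^{-3})$. By Lemma \ref{lem:walk} c), a longer window satisfies $A[i,j]>L^3/n$ with probability $O(L^{-3})$. There are only $O(L^2)$ windows.
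\end{proof}

\subsection{Planting a light path}\label{sec:plant}

From here to the end of Section \ref{sec:main} we assume \eqref{eq:zero}, \eqref{eq:tree} and \eqref{eq:parity}. Fix $u\in\R$ and call $p\in\mathcal P$ \emph{light} if $T(p)\le\varrho_n+u$. Take $Y$, $\tS$ and $\omega$ independent, and define a finite measure $\Q$ on the quadruples $(\ell,\tS,Y,\omega)$ by
$$
\int f\,d\Q=\kappa_n\sum_{\ell\ge1}\E\Big[e^{\alpha(\tS_\ell-\varrho_n)}\one\{\tS_\ell\le\varrho_n+u\}\,f(\ell,\tS,Y,\omega)\Big].
$$
By Lemma \ref{lem:renewal} its total mass tends to $\Lambda_u$. Given $(\ell,\tS)$, the walk $Y$ and the weights $\omega$ are still independent with their original laws.

If $Y_{[0,\ell]}=(Y_0,\ldots,Y_\ell)$ is a path, we call it the \emph{spine}, and we let $\omega^*$ be $\omega$ with the weights along the spine replaced by $\tilde X_1,\ldots,\tilde X_\ell$. There are $dq^{\ell-1}$ non-backtracking walks of length $\ell$ from $o_1$. Each of them that is a path has finite weight with probability $(\lambda/q)^\ell$ and ends at $o_2$ with probability $1/n$. So \eqref{eq:tilt} gives, for $f\ge0$,
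\begin{equation}\label{eq:plant}
\E\sum_{p\text{ light}}f(p,\omega)=\int\one\{Y_{[0,\ell]}\text{ is a path}\}\,f(Y_{[0,\ell]},\omega^*)\,d\Q .
\end{equation}
Let $\Delta=\varrho_n+u-\tS_\ell$. For a given $\eta>0$, let $\mathcal T$ be the event that
\begin{itemize}
\item $|\ell-\gamma L|\le L^{3/5}$ and $\Delta\le\log L$;
\item the bound \eqref{eq:regular} holds for all windows in $[0,\ell]$;
\item the vertices $Y_0,\ldots,Y_\ell$ are distinct and tree-like.
\end{itemize}

\begin{lemma}\label{lem:typical}
We have $\Q(\mathcal T^c)\to0$. Moreover, $\E[\Psi_n(U)]\to\Lambda(U)$ for all $U\in\mathcal U$.
\end{lemma}

\begin{proof}
The first condition fails on a set of mass $o(1)$ by Lemma \ref{lem:renewal} a) and b). For $\ell\le2\gamma L$, the second fails on a set of mass at most $CL\cdot L^{-2}$. The third fails with probability at most $o(1)+CL^2\zeta_n$, by stationarity and Lemma \ref{lem:walk} a) with one walk of length zero. The last claim now follows from \eqref{eq:plant}, with $u$ large, and Lemma \ref{lem:renewal} b).
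\end{proof}

A \emph{detour} over the window $[i,j]\subseteq[0,\ell]$ is a path of finite weight between $Y_i$ and $Y_j$ that has no edge in common with the spine. Its weight is the same in $\omega$ and in $\omega^*$. The expected number of paths of length $k$ from a given vertex with $\omega$-weight at most $t$ is at most $\frac32\lambda^k\PP(S_k\le t)$. Hence Lemmas \ref{lem:renewal} a) and \ref{lem:walk} a) give the following bounds, for fixed $\ell$, $i$, $j$ and $t$:
\begin{align}
\PP(Y_i\text{ is tree-like, and some detour over $[i,j]$ has weight at most }t)&\le C\zeta_ne^{\alpha t},\label{eq:d1}\\
\PP(Y_i\text{ is tree-like, and some detour over $[i,j]$ has at most $r$ edges})&\le C\zeta_nr\lambda^r.\label{eq:d2}
\end{align}
Further, let $\mathcal E$ be an event depending only on $Y$ such that $\PP(\mathcal E,Y_i=x,Y_j=y)\le\delta/n$ for all $x,y$. The expected number of vertices within $\omega$-weight $t$ of $x$ is at most $Ce^{\alpha t}$, so
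\begin{equation}\label{eq:d3}
\PP(\mathcal E,\text{ and some detour over $[i,j]$ has weight at most }t)\le C\delta e^{\alpha t}.
\end{equation}

For $r\ge1$, the \emph{middle edges} of a path are those other than the first $r$ and the last $r$. Let $N_r$ be the number of light paths that have a middle edge lying on another light path.

\begin{lemma}\label{lem:overlap}
If $\gamma>\gamma_*$, then $\lim_{r\to\infty}\limsup_{n\to\infty}\E[N_r]=0$.
\end{lemma}

\begin{proof}
Choose $c<c_1<\gamma$ such that $(\mathrm M_c)$ and $(\mathrm E_c)$ hold, and $\eta>0$ with $\alpha(\bar\nu+\eta)<1/c_1$. Let $\mathcal E$ be the intersection of the events in $(\mathrm E_c)$ and in Lemma \ref{lem:walk} c), both with $t=2\gamma$. Then $\Q(\mathcal E^c)\to0$. By \eqref{eq:plant} and Lemma \ref{lem:typical}, we may work under $\Q$ on $\mathcal T\cap\mathcal E$. We will use that, by exchangeability of the $\tilde X_i$ and Lemma \ref{lem:renewal} a), for $i,i'\ge0$ and $f\ge0$,
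\begin{equation}\label{eq:ends}
\int\one\{\ell\ge i+i'\}\,f(\tS_i+\tS_\ell-\tS_{\ell-i'})\,d\Q\le C\,\E[f(\tS_{i+i'})].
\end{equation}

Call a detour over $[i,j]$ \emph{cheap} if its weight is at most $t_{ij}=\tS_j-\tS_i+\Delta$. For $v>0$, let $\mathcal D_v$ be the event that some cheap detour has weight less than $\varrho_n-v$. We first show that
\begin{equation}\label{eq:Dv}
\limsup_{n\to\infty}\Q(\mathcal T\cap\mathcal E\cap\mathcal D_v)\le Ce^{-\alpha v/2}.
\end{equation}
Condition on $(\ell,\tS)$ and write $k=j-i$. On $\mathcal T$ we have $t_{ij}\le(\bar\nu+\eta)k+(C_\eta+1)\log L$. We distinguish three ranges of $k$, with a large constant $a$.

For $a\log L<k\le c_1L$, condition $(\mathrm E_c)$ allows us to take $\delta=L^3e^{-k/c_1}$ in \eqref{eq:d3}. The probability of a cheap detour over one of these windows is thus at most
$$
CL^{4+\alpha(C_\eta+1)}\sum_{k>a\log L}e^{-k(1/c_1-\alpha(\bar\nu+\eta))},
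$$
which tends to zero if $a$ is large enough. Fix such an $a$.

For $k\le a\log L$, the factor $e^{\alpha t_{ij}}$ is at most a fixed power of $L$. By \eqref{eq:d1}, these windows also contribute $o(1)$.

For $k>c_1L$ we take $\delta=7/n$ in \eqref{eq:d3}. Write $t_{ij}=\varrho_n+u-\Sigma_{ij}$ with $\Sigma_{ij}=\tS_i+\tS_\ell-\tS_j$. The probability of a cheap detour over $[i,j]$ with weight less than $\varrho_n-v$ is at most
$$
C\min\{e^{-\alpha v},e^{-\alpha\Sigma_{ij}}\}\le Ce^{-\alpha v/2}e^{-\alpha\Sigma_{ij}/2}.
$$
By \eqref{eq:ends},
$$
\int\sum_{i<j\le\ell}e^{-\alpha\Sigma_{ij}/2}\,d\Q\le C\sum_{i,i'\ge0}\E[e^{-\alpha\tilde X/2}]^{i+i'}<\infty .
$$
This proves \eqref{eq:Dv}.

Now suppose that $\mathcal D_v$ fails, and let $p'$ be a path from $Y_0$ to $Y_\ell$, other than the spine, that is light in $\omega^*$. Cut $p'$ at its visits to the spine. Each piece is an edge of the spine or a detour, and at least one is a detour. A piece between $Y_i$ and $Y_j$ that is not a cheap detour weighs at least $|\tS_j-\tS_i|$, and it weighs more than $|\tS_j-\tS_i|+\Delta$ if it is a detour. Without a cheap detour we would therefore have $T(p')>\tS_\ell+\Delta=\varrho_n+u$.

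So $p'$ contains a cheap detour, and the rest of $p'$ weighs at most $u+v$. For large $n$ the rest contains no further cheap detour. Following $p'$ from its two ends, we conclude that every spine vertex $Y_i$ on $p'$ satisfies $\tS_i\le u+v$ or $\tS_\ell-\tS_i\le u+v$. If $p'$ contains a middle edge of the spine, it follows that $\min\{\tS_r,\tS_\ell-\tS_{\ell-r}\}\le u+v$. With \eqref{eq:ends} and \eqref{eq:Dv} we obtain
$$
\limsup_{n\to\infty}\E[N_r]\le Ce^{-\alpha v/2}+C\,\PP(\tS_r\le u+v).
$$
Let $r\to\infty$ and then $v\to\infty$.
\end{proof}

\subsection{Conditioning on the neighbourhoods of the endpoints}\label{sec:cond}

Fix $r\ge1$. Call an edge \emph{revealed} if one of its endpoints can be reached from $o_1$ or $o_2$ along at most $r-1$ edges of finite weight, and \emph{hidden} otherwise. Let $\mathcal F_r$ be generated by $o_1$, $o_2$ and the revealed edges with their weights. Given $\mathcal F_r$, the hidden edges have independent weights with the original law. All hidden edges of a path in $\mathcal P$ are middle edges.

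Let $U\in\mathcal U$ with $U\subseteq\R\times(-\infty,u]$. For each path $p$ from $o_1$ to $o_2$ in $G_n$ put $\pi_p=\PP(p\text{ is light}\mid\mathcal F_r)$, and let
$$
\mu=\E[\Psi_n(U)\mid\mathcal F_r].
$$

\begin{lemma}\label{lem:stein}
\begin{itemize}
\item[a)] The expected number of light paths with a revealed middle edge tends to zero, and so does $\E\sum_p\pi_p^2$.
\item[b)] The total variation distance between $\operatorname{Poisson}(\mu)$ and the conditional law of $\Psi_n(U)$ given $\mathcal F_r$ is at most $4\E[N_r\mid\mathcal F_r]+2\sum_p\pi_p^2$.
\item[c)] If $U=\R\times(-\infty,u]$, then $\PP(T_{\min}>\varrho_n+u\mid\mathcal F_r)\ge e^{-\mu}-\sum_p\pi_p^2$.
\end{itemize}
\end{lemma}

\begin{proof}
a) If a middle edge of the spine is revealed in $\omega^*$, then some $Y_i$ with $r\le i\le\ell-r$ is joined to $Y_0$ or $Y_\ell$ by fewer than $r$ edges of finite weight. These cannot all belong to the spine, so there is a detour with fewer than $r$ edges. The first claim follows from \eqref{eq:plant}, Lemma \ref{lem:typical} and \eqref{eq:d2}.

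Next, $\E\sum_p\pi_p^2=\E\sum_{p\text{ light}}\pi_p$. Up to an error $o(1)$, we may restrict this sum to paths whose $m=H(p)-2r$ middle edges are all hidden and for which $H(p)\ge\gamma L-L^{3/5}$. For these,
$$
\pi_p\le(\lambda/q)^m\PP(S_m\le\varrho_n+u)\le Cnq^{-m}\le Cn\lambda^{-m},
$$
which tends to zero uniformly by \eqref{eq:gammalow}. The expected number of light paths is bounded, so a) follows.

b) All probabilities in this part and the next are conditional on $\mathcal F_r$. Write $Z=\Psi_n(U)=\sum_pI_p$, where $I_p$ indicates that $p$ is counted. Let $Z_p$ be the sum of $I_{p'}$ over the $p'\ne p$ that share no hidden edge with $p$. It is independent of $I_p$. Let $D_p$ be the event that some light path $p'\ne p$ shares a hidden edge with $p$. By Stein's method \cite[Section 1.1 and Lemma 1.1.1]{bhj92}, the distance in question is at most the supremum, over all $f$ with $|f|\le1$, of the modulus of
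$$
\E[\mu f(Z+1)-Zf(Z)]=\sum_p\Big(\E[I_p]\,\E[f(Z+1)-f(Z_p+1)]-\E\big[I_p(f(Z)-f(Z_p+1))\big]\Big).
$$
This modulus is at most
$$
2\sum_p\Big(\pi_p^2+\pi_p\PP(D_p)+\PP(p\text{ is light},D_p)\Big).
$$
The events $D_p$ and $\{p\text{ is light}\}$ are both decreasing in the hidden weights. By Harris' inequality, $\pi_p\PP(D_p)\le\PP(p\text{ is light},D_p)$. Finally, $\sum_p\PP(p\text{ is light},D_p)\le\E[N_r]$.

c) By Harris' inequality the probability is at least $\prod_p(1-\pi_p)\ge e^{-\mu}-\sum_p\pi_p^2$.
\end{proof}

To compute $\mu$, take two rooted $d$-regular trees $\mathbb T_1,\mathbb T_2$ whose edges carry independent copies of $\omega_e$. Independently of these weights, define a random map $\phi$ from the trees to $G_n$. The root of $\mathbb T_i$ is sent to $o_i$. Recursively, the children of $x$ are sent by a uniform bijection to the neighbours of $\phi(x)$, leaving out the image of the parent of $x$. Any fixed path in $\mathbb T_i$ is then mapped to a stationary non-backtracking walk.

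Let $S(x)$ be the weight of the path from the root to $x$, and let $e_x$ be the image of its last edge, directed away from the root. In the next sums $x\in\mathbb T_1$ and $y\in\mathbb T_2$ run over the vertices of depth $r$ with $s_{xy}=S(x)+S(y)<\infty$. Define
\begin{align*}
\hat\mu&=\frac{q^2}{d^2}\sum_{x,y}e^{-\alpha s_{xy}}\sum_{m\ge1}a_m(2r,s_{xy})\,nd\,P^{m+1}(e_x,\bar e_y),\\
\bar\mu&=\frac{q^2}{d^2}\sum_{x,y}e^{-\alpha s_{xy}}\sum_{m\ge1}a_m(2r,s_{xy}).
\end{align*}
By \eqref{eq:tilt}, for $f\ge0$,
\begin{equation}\label{eq:manytoone}
\E\Big[\frac{q^2}{d^2}\sum_{x,y}e^{-\alpha s_{xy}}f(s_{xy})\Big]=\E[f(\tS_{2r})].
\end{equation}

\begin{lemma}\label{lem:mean}
\begin{itemize}
\item[a)] The conditional expectation of $\hat\mu$ given the weights on the trees is $\bar\mu$. Also $\E[\bar\mu^2]\le C$, and $\bar\mu\overset{d}{\longrightarrow}W_1^{(r)}W_2^{(r)}\Lambda(U)$, where $W_1^{(r)},W_2^{(r)}$ are independent copies of \eqref{eq:W}.
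\item[b)] The trees can be coupled with $\omega$ so that $\mu-\hat\mu\to0$ in probability.
\end{itemize}
\end{lemma}

\begin{proof}
a) The first claim holds because $e_x$ and $\bar e_y$ are independent uniform directed edges. Let $W_{n,i}=(q/d)\sum_xe^{-\alpha S(x)}$, summed over depth $r$ in $\mathbb T_i$. This is \eqref{eq:W} with $d$ in place of $d_\infty$. So $W_{n,1}$ and $W_{n,2}$ are independent, have second moments bounded uniformly in $n$ and $r$, and converge in distribution to $W^{(r)}$. By Lemma \ref{lem:renewal} a), $\bar\mu\le CW_{n,1}W_{n,2}$. By \eqref{eq:manytoone}, Lemma \ref{lem:renewal} b) and bounded convergence,
$$
\E|\bar\mu-W_{n,1}W_{n,2}\Lambda(U)|\le\E\Big|\sum_{m\ge1}a_m(2r,\tS_{2r})-\Lambda(U)\Big|\to0 .
$$
In particular $\E[\hat\mu]=\E[\bar\mu]\to\Lambda(U)$.

b) Define $\mu^*$ like $\hat\mu$, but with the sum over the vertex-disjoint pairs of $r$-step paths of finite weight in $G_n$ that start at $o_1$ and $o_2$. Such a pair has the same weight distribution as a pair of tree paths, so $\E[\mu^*]\le\E[\hat\mu]$. Let $\mu^\circ\le\mu$ be the part of $\mu$ that comes from paths with more than $2r$ edges whose middle edges are all hidden. Lemmas \ref{lem:typical} and \ref{lem:stein} a) show that $\E[\mu]$ and $\E[\mu^\circ]$ both tend to $\Lambda(U)$.

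Consider a pair in $\mu^*$ with last edges $e,f$ and total weight $s$. There are $q^{m+1}P^{m+1}(e,\bar f)$ ways to complete it by $m$ further edges to a non-backtracking walk from $o_1$ to $o_2$. If the result is a path and the new edges are hidden, then by \eqref{eq:tilt} it is counted by $\Psi_n(U)$ with conditional probability $q^{-m}(qn/d)e^{-\alpha s}a_m(2r,s)$. Hence $\mu^\circ\le\mu^*$. Comparing expectations gives $\E|\mu-\mu^*|\to0$.

It remains to couple so that $\mu^*=\hat\mu$ whp. Let $V$ be the set of tree vertices of depth at most $r$ with $S(x)<\infty$. It is independent of $\phi$, and $\E[|V|^2]$ is bounded in $n$. Two given vertices of one tree have the same image with probability at most $\zeta_n+o(1)$, by Lemma \ref{lem:walk} a). For vertices of different trees this probability is $1/n$. So $\phi$ is injective on $V$ whp.

Examine, in breadth-first order, the edges from the vertices of $V$ of depth less than $r$ to their children. Give each edge of $G_n$ the weight of its first examined preimage, and stop if injectivity fails. Give all other edges fresh weights. This produces $\omega$ with the correct law, independent of $(o_1,o_2)$. If $\phi$ is injective on $V$, an edge can have two examined preimages only if both have infinite weight. Then the two trees reproduce the $r$-step paths of finite weight from $o_1$ and $o_2$, and $\mu^*=\hat\mu$.
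\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of part a)]
Let $U\in\mathcal U$, and choose $u$ with $U\subseteq\R\times(-\infty,u]$. By \eqref{eq:manytoone}, for fixed $r$,
$$
\E|\hat\mu-\bar\mu|\le\E\Big\|\sum_{m\ge1}a_m(2r,\tS_{2r})\,(P^{m+1}-J)\Big\| .
$$
Condition on $\tS_{2r}$. By Lemma \ref{lem:renewal} b), the coefficients have total mass $o(1)$ if $\Lambda(U)=0$. Otherwise they are, after normalisation, balanced and concentrated at $\gamma$. Since $(\mathrm M_c)$ holds for some $c<\gamma$, Lemma \ref{lem:mix} and bounded convergence show that the right-hand side tends to zero. By Lemma \ref{lem:mean}, $\mu\overset{d}{\longrightarrow}W_1^{(r)}W_2^{(r)}\Lambda(U)$. Now apply Lemmas \ref{lem:stein} and \ref{lem:overlap}, letting $n\to\infty$ and then $r\to\infty$. We obtain
$$
\lim_{n\to\infty}\PP(\Psi_n(U)=0)=\E\big[\exp(-W_1W_2\Lambda(U))\big].
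$$
The choice $U=\R\times(-\infty,u]$ gives \eqref{eq:law}.

The limiting Cox process is simple, because $\Lambda$ has no atoms, and its mean measure is $\Lambda$. For a simple limit, convergence of the void probabilities and of the means on the bounded sets of $\mathcal U$ with $\Lambda$-null boundary implies convergence in distribution \cite[Proposition 16.17]{k02}. The means converge by Lemma \ref{lem:typical}, so $\Psi_n\overset{d}{\longrightarrow}\operatorname{Poisson}(W_1W_2\Lambda)$.

Let $X$ be non-arithmetic. By Lemma \ref{lem:typical}, the probability that $\Psi_n$ has a point in $\R\times(-\infty,u]$ outside $(-y,y]\times(-y,u]$ tends to zero as $n\to\infty$ and then $y\to\infty$. The limit has almost surely distinct second coordinates and no points on the boundary of this rectangle. So the lowest point in the rectangle is an almost surely continuous functional of the limit. The first coordinates of the Cox process are independent standard Gaussian variables, independent of the second coordinates. The joint limit law follows.
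\end{proof}

\begin{proof}[Proof of part b)]
Take $U=\R\times(-\infty,u]$. We have $e^z\ge1+z+\frac12z_+^2$, and $\E[e^{-\bar\mu}(\bar\mu-\hat\mu)]=0$ by Lemma \ref{lem:mean} a). Together with Lemmas \ref{lem:stein} and \ref{lem:mean} b), this gives, for fixed $r$,
\begin{equation}\label{eq:jensen}
\PP(T_{\min}>\varrho_n+u)\ge\E[e^{-\hat\mu}]-o(1)\ge\E[e^{-\bar\mu}]+\tfrac12\E\big[e^{-\bar\mu}(\bar\mu-\hat\mu)_+^2\big]-o(1).
\end{equation}
As $n\to\infty$ and then $r\to\infty$, the term $\E[e^{-\bar\mu}]$ tends to $1-F_*(u)$. This proves the first claim. For the second it now suffices to assume \eqref{eq:law} and to deduce $\gamma_*\le\gamma$. We check the two hypotheses of Lemma \ref{lem:extend} with $c_0=\gamma$.

\emph{Mixing.} By \eqref{eq:law} and \eqref{eq:jensen}, $\lim_r\limsup_n\E[e^{-\bar\mu}(\bar\mu-\hat\mu)_+^2]=0$. For every $y>0$,
$$
\tfrac12\E|\hat\mu-\bar\mu|=\E[(\bar\mu-\hat\mu)_+]\le\frac{\E[\bar\mu^2]}{y}+e^{y/2}\,\E\big[e^{-\bar\mu}(\bar\mu-\hat\mu)_+^2\big]^{1/2}.
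$$
Hence $\lim_r\limsup_n\E|\hat\mu-\bar\mu|=0$. Counting non-backtracking walks gives
$$
\E[nd\,P^{m+1}(e_x,\bar e_y)\mid o_1,o_2]=nA_{2r+m}(o_1,o_2),
$$
and $\E[a_m(2r,\tS_{2r})]=a_{2r+m}(0,0)$. By \eqref{eq:manytoone},
$$
\E[\hat\mu-\bar\mu\mid o_1,o_2]=\sum_{\ell>2r}a_\ell(0,0)\big(nA_\ell(o_1,o_2)-1\big).
$$
The omitted coefficients with $\ell\le2r$ tend to zero. Taking absolute values and expectations, we conclude that $\|\sum_{\ell\ge1}a_\ell(0,0)(A_\ell-J)\|\to0$. After normalisation these coefficients are concentrated at $\gamma$, so $\tau\le\gamma$ by Lemma \ref{lem:mix}.

\emph{Entropy.} Let $0<s<\gamma<c$, and choose $\eta>0$ with $\alpha(\bar\nu-\eta)>1/c$. Put
\begin{equation}\label{eq:Dk}
D_k(x)=\{y:A_k(x,y)>e^{-k/c}\},\qquad\text{so that}\qquad|D_k(x)|\le e^{k/c}.
\end{equation}
For a constant $a$ to be chosen, call a walk \emph{crowded} if $Y_j\in D_{j-i}(Y_i)$ for some window $[i,j]\subseteq[0,sL]$ of length at least $a\log L$.

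Suppose that a light path is crowded and has the properties listed in $\mathcal T$. Delete its edges in the offending window, of length $k$ say. What remains is a path with $i\le sL$ edges from $o_1$ to some $x$, and a disjoint path from some $y\in D_k(x)$ to $o_2$. Their total weight is at most
$$
t_k=\varrho_n+u-(\bar\nu-\eta)k+C_\eta\log L .
$$
By Lemma \ref{lem:renewal} a), the expected number of such pairs of paths is at most
$$
\frac Cn\sum_{k\ge a\log L}e^{k/c}\sum_{i\le sL}\sum_{m\ge0}\lambda^{i+m}\PP(S_{i+m}\le t_k)\le CL^{1+\alpha C_\eta}\sum_{k\ge a\log L}e^{-k(\alpha(\bar\nu-\eta)-1/c)} .
$$
This tends to zero for a suitable $a$, which does not depend on $u$. We bound the other light paths by their expected number. By \eqref{eq:plant} and Lemma \ref{lem:typical},
$$
F_*(u)=\lim_{n\to\infty}\PP(T_{\min}\le\varrho_n+u)\le\Lambda_u\Big(1-\limsup_{n\to\infty}\PP(Y\text{ is crowded})\Big).
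$$
As $u\to-\infty$ we have $F_*(u)/\Lambda_u\to\E[W_1W_2]=1$. So whp $Y$ is not crowded.

Finally, whp all of $Y_0,\ldots,Y_{\lfloor sL\rfloor}$ are tree-like. Since $q\ge\lambda>e^{1/c}$ by \eqref{eq:gammalow}, Lemma \ref{lem:walk} a) then gives $A[i,j]\le e^{-(j-i)/c}$ for the windows shorter than $a\log L$. Lemma \ref{lem:extend} yields $\gamma_*\le\gamma$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:gamma} and the corollaries}\label{sec:rest}

In this subsection Lemma \ref{lem:mix} is used with $b=2$. At most $dq^{k-1}$ vertices can be reached by $k$ non-backtracking steps, so $\tau\ge1/\log q$ when $d$ is fixed.

\begin{proof}[Proof of Theorem \ref{thm:gamma}]
a) Let $c$ satisfy $\theta^2<e^{-1/c}$. By Lemma \ref{lem:operator} a), for large $n$ and all $k\ge1$,
$$
\E\big[A[0,k]\big]=\frac1n\|A_k\|_\HS^2\le\frac2n+(k+2)^2\theta_n^{2k}\le C\max\{e^{-k/c},1/n\}.
$$
Markov's inequality and a union bound over $O(L^2)$ windows give $(\mathrm E_c)$. The matrix $\frac12(A_k+A_{k+1})-J$ annihilates the eigenvectors removed in the definition of $\xi_n$. Its Hilbert--Schmidt norm is thus at most $\sqrt n(k+3)\theta_n^k$, which tends to zero for $k=\lceil cL\rceil$. So $(\mathrm M_c)$ holds too.

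b) The bound $\tau\le\gamma_*$ is trivial. Let $c_0>2\tau$ and $0<s<c_0<c'<c$. We first claim that
\begin{equation}\label{eq:block}
\PP(A[0,k]>e^{-k/c'})\to0\qquad\text{if }k=s_1L+O(1)\text{ with }0<s_1\le s .
\end{equation}
The integer $m=\lfloor\tau/s_1\rfloor+1$ satisfies $\tau<ms_1<c_0$. Let $B$ be $A_k$ with all entries not exceeding $e^{-k/c'}$ replaced by zero. The probability in \eqref{eq:block} is $\|B\|$. The matrix $B^m$ is entrywise at most $A_k^m$, and it has at most $ne^{mk/c'}=o(n^2)$ non-zero entries.

Lifting to the $d$-regular tree, we have $A_k^m=\sum_\ell w_\ell A_\ell$, where $w$ is the law of the distance covered by $m$ consecutive independent non-backtracking walks of length $k$. Each of these walks retraces a number of steps with a geometric tail, so $w$ is concentrated at $ms_1$. Lemma \ref{lem:mix}, applied to the average of $w$ and its shift by one, shows that $A_k^m$ is entrywise at most twice a matrix within $o(1)$ of $J$. Hence $\|B^m\|\to0$. For symmetric non-negative matrices the Blakley--Roy inequality \cite{br65} states that $\|B\|^m\le\|B^m\|$, and \eqref{eq:block} follows.

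We have $q\ge e^{1/c}$ for large $n$. By \eqref{eq:treestrong} and Lemma \ref{lem:walk} a), there is $\varepsilon>0$ such that whp $A[i,j]\le e^{-(j-i)/c}$ for all windows in $[0,sL]$ of length at most $\varepsilon L$. Let $h=\lceil\eta L\rceil$ with $\eta>0$ small. Any longer window $[i,j]$ contains a window of length at least $j-i-2h$ whose endpoints are multiples of $h$, and there are boundedly many of the latter. By \eqref{eq:block} and Lemma \ref{lem:walk} b), whp all the longer windows satisfy
$$
A[i,j]\le L^3e^{-(j-i-2h)/c'}\le e^{-(j-i)/c},
$$
provided that $2\eta/c'<\varepsilon(1/c'-1/c)$. Lemma \ref{lem:extend} gives $\gamma_*\le c_0$.

c) We apply Lemma \ref{lem:extend} with $c_0=1/\log q$. Let $c>c_0$ and $c_1>c_0$, and put $k=\lceil c_1L\rceil$. The windows in $[0,k]$ of length at most $R_n$ are covered by Lemma \ref{lem:walk} a). Suppose that $Y_j\in D_{j-i}(Y_i)$ for a longer window in $[0,k]$, with $D_{j-i}$ as in \eqref{eq:Dk}. Then $Y_k$ lies in a set determined by $Y_0$, of size at most
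$$
C\sum_{[i,j]\subseteq[0,k],\ j-i>R_n}q^{k-(j-i)}e^{(j-i)/c}\le CL^2q^ke^{-R_n(\log q-1/c)} .
$$
Since $R_n\ge\varepsilon L$ for some $\varepsilon>0$, this is $o(n)$ if $c_1$ is close enough to $c_0$. By \eqref{eq:3n}, the walk ends in such a set with probability $o(1)$. Hence $\gamma_*\le c_0\le\tau\le\gamma_*$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ram}]
Here $\theta=(d_\infty-1)^{-1/2}$, read as $0$ if $d_\infty=\infty$. By Theorem \ref{thm:gamma} a) and \eqref{eq:gammalow},
$$
\gamma_*\le\frac1{\log(d_\infty-1)}\le\frac1{\log\lambda}<\gamma ,
$$
so Theorem \ref{thm:main} a) applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cutoff}]
We have $e^{t(A_1-I)}=\sum_\ell w_\ell A_\ell$, where $w$ is the law of the distance from the start at time $t$ of the continuous-time simple random walk on the $d$-regular tree. This distance is $\frac{d-2}dt$ up to fluctuations of order $\sqrt t$, and its parity is that of a $\operatorname{Poisson}(t)$ variable. So for $t=\frac d{d-2}cL$ the law $w$ is balanced and concentrated at $c$. By Lemma \ref{lem:mix}, (i) is equivalent to $\tau\le1/\log q$.

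If (i) holds, Theorem \ref{thm:gamma} c) and \eqref{eq:gammalow} give $\gamma_*<\gamma$ for all $\lambda$ and $F$, and (ii) follows from Theorem \ref{thm:main} a). Clearly (ii) implies (iii). For the weights in (iii) we have $\bar\nu\ge1$ and $\alpha\ge(\log q)/(1+\varepsilon)$, so $\gamma\le(1+\varepsilon)/\log q$. By Theorem \ref{thm:main} b), (iii) implies $\tau\le\gamma_*\le(1+\varepsilon)/\log q$ for every $\varepsilon>0$, which gives (i).
\end{proof}

\end{document}
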